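\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage{booktabs,array}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\es}{\varnothing}
\newcommand{\Rd}{\mathrel{R_d}}
\newcommand{\Pd}{\mathrel{P_d}}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\ }
\newcommand{\pfclaim}[1]{\par\smallskip\noindent\emph{Proof of Claim #1.}\ }
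\newcommand{\done}{\hfill$\square$\par\medskip}

\title{Obvious Manipulation in Many-to-Many Matching\\ without Substitutability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when stability is compatible with non-obvious manipulability (NOM) in many-to-many matching with contracts, for arbitrary hospital preferences. If doctors have unitary preferences, a stable NOM mechanism exists whenever a stable mechanism exists. We characterize all such mechanisms. If doctors' preferences are also substitutable, the cumulative offer mechanism is NOM whenever it is individually rational. These results extend the theorem of Arribillaga, Millan, and Pepa Risma on deferred acceptance, which assumes substitutability on both sides. When doctors may report any substitutable preference and a stable mechanism exists, two conditions on hospitals' choices are necessary and sufficient for a stable NOM mechanism to exist. For substitutable hospitals, we also identify exactly the markets in which every stable mechanism, or every stable-dominating mechanism, is NOM.
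\end{abstract}

\section{Introduction}
Many centralized markets assign terms along with partners. A doctor may hold appointments at several hospitals, and each appointment may come with different duties or pay. A hospital's interest in one appointment often depends on the others it can fill. It may take a trainee only if it also hires a supervisor, or prefer to move a doctor to a different post when a second doctor becomes available. Such choices violate substitutability, and yet stable allocations exist in many markets in which they occur.

A stable clearinghouse must still elicit the doctors' preferences, and stability is often incompatible with strategy-proofness. We use the weaker requirement of \citet{troyan2020obvious}. A mechanism is not obviously manipulable (NOM) if no misreport raises a doctor's worst or best outcome, where outcomes range over all reports of the other doctors. Hospitals' preferences are fixed and publicly known.

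\citet[Theorem~5]{amp2026} prove that doctor-proposing deferred acceptance is NOM when all preferences are substitutable and doctors' preferences are \emph{unitary}, meaning that a doctor never chooses two contracts with one hospital. They also give sufficient conditions under which every stable mechanism is obviously manipulable without unitarity. They do not obtain necessary conditions, and they leave open which stable mechanisms are NOM on the unitary domain.

Our main result removes every assumption on hospitals except the unavoidable one. On the unitary domain, \emph{if a stable mechanism exists, then a stable NOM mechanism exists} (Theorem~\ref{thm:exist}). The mechanism selects the doctor-optimal stable allocation whenever there is one, so the theorem on deferred acceptance is a special case. The result also holds in the many-to-one model, and on the domain of all unitary preferences, where substitutability is imposed on neither side. The proof assigns to each doctor a security level that depends only on her own preference. She can obtain this level by shortening her report, and an allocation that is stable for the shortened report remains stable for the original one. Hence all doctors can receive their security levels at once. The same levels yield a characterization of the stable NOM mechanisms (Theorem~\ref{thm:char}). They also show that the cumulative offer mechanism is NOM whenever it is individually rational (Theorem~\ref{thm:com}).

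We then drop unitarity and let doctors report any substitutable preference. Again hospitals' preferences are arbitrary. Provided that a stable mechanism exists, a stable NOM mechanism exists exactly when hospitals' choices satisfy two conditions, \emph{joint exclusion} and \emph{joint acceptance} (Theorem~\ref{thm:full}). With substitutable hospitals this becomes a dichotomy: either all stable mechanisms are NOM or none is.

Finally, \citet[Theorem~6]{amp2026} show that all stable-dominating mechanisms are NOM if preferences are substitutable and each doctor--hospital pair has at most one contract. Theorem~\ref{thm:all} replaces the latter restriction by necessary and sufficient conditions. Two examples show that natural strengthenings of our main result are false. It is not enough to require stability only at those profiles where it is possible, and without unitarity there may be no NOM mechanism even among the stable-dominating ones.

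Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} contains the results and their proofs. Section~\ref{sec:final} discusses their limits.

\subsection{Relation to the literature}
\citet{troyan2020obvious} prove that stable-dominating mechanisms are NOM in school choice. \citet{apr2025} extend this to substitutable hospitals. They also show that, in many-to-one matching with contracts, doctor-proposing deferred acceptance is NOM while hospital-proposing deferred acceptance need not be. \citet{apr2025note} obtain the negative conclusion for the other quantile stable mechanisms. The closest paper is \citet{amp2026}, whose model we adopt. We borrow two devices from the proof of their Theorem~5: a threshold contract at each hospital, and profiles in which the rivals of a doctor accept exactly a prescribed set of contracts. The latter also appears in \citet{apr2025}. The lower bound in that proof rests on comparative statics of deferred acceptance, which are unavailable without substitutability.

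Stable allocations with nonsubstitutable hospitals are studied by \citet{hk2010} and \citet{hkw2021}, using the cumulative offer process of \citet{hm2005}, and by \citet{bhz2021} in many-to-many markets. The role of unitarity was identified by \citet{kominers2012}. Work on incentives in this literature has concentrated on strategy-proofness, which requires conditions beyond those that give stability; see \citet{hkw2021} and \citet{hirata2026}. Without any substitutes condition, \citet{hirata2017} show that there is at most one stable and strategy-proof rule in the many-to-one model. We work at the same level of generality and find that NOM requires nothing beyond stability.

Our shortened reports are truncations and dropping strategies, which are familiar as manipulations; see \citet{jkk2014}. Here the mechanism applies them on the doctors' behalf. The first claim in the proof of Theorem~\ref{thm:full} is in the spirit of the maximal domain argument of \citet{hk2017}.

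\section{Preliminaries}\label{sec:model}
\subsection{Contracts, choices, and stability}
A market consists of finite sets $D$ of doctors, $H$ of hospitals, and $X$ of contracts, together with the hospitals' preferences. A contract $x$ names one doctor $x_D$ and one hospital $x_H$. An \textbf{allocation} is a set $Y\subseteq X$. We write $Y_i$ for the contracts in $Y$ that name agent $i$, and we put $Y_{-d}=Y\setminus Y_d$ and $X_{dh}=X_d\cap X_h$.

Agent $i$ has a strict preference $P_i$ over the subsets of $X_i$, with weak part $R_i$. When we list a preference, the omitted sets rank below $\es$. The choice $C_i(Q)$ is the best subset of $Q_i$. Let $C_D(Q)=\bigcup_dC_d(Q)$ and $C_H(Q)=\bigcup_hC_h(Q)$. Each of these choice functions $C$ is \textbf{consistent}: $C(Q)\subseteq Q'\subseteq Q$ implies $C(Q')=C(Q)$. A preference is \textbf{substitutable} if $C_i(Q)\cap Q'\subseteq C_i(Q')$ whenever $Q'\subseteq Q$. In that case choice is path independent, that is, $C_i(Q\cup Q')=C_i(C_i(Q)\cup Q')$. \emph{Hospitals' preferences are arbitrary unless we say otherwise.}

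An allocation $Y$ is \textbf{individually rational} if $C_D(Y)=C_H(Y)=Y$. It is \textbf{blocked} by a nonempty $Z\subseteq X\setminus Y$ if $Z\subseteq C_D(Y\cup Z)\cap C_H(Y\cup Z)$. It is \textbf{stable} if it is individually rational and not blocked.

Pareto comparisons refer to doctors only. An individually rational allocation is \textbf{stable-dominating} if it equals or Pareto-dominates a stable allocation, and \textbf{efficient} if no individually rational allocation Pareto-dominates it. A stable allocation is \textbf{constrained efficient} if no stable allocation Pareto-dominates it.

We use one result from the literature. If all preferences are substitutable, then stable allocations exist, one of them is best for every doctor, and one is worst for every doctor \citep{hk2017}. These two are the outcomes of doctor-proposing and hospital-proposing deferred acceptance, denoted by $DDAM$ and $HDAM$.

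\subsection{Domains, mechanisms, and obvious manipulations}
A set of contracts is \textbf{unitary} if it has at most one contract for each doctor--hospital pair. A preference is unitary if all its choices are unitary, and has \textbf{unit demand} if all its choices have at most one element. We consider four product domains of doctors' preferences:
\begin{itemize}
\item $\cP$, all substitutable preferences, called the \textbf{full domain};
\item $\cP^u$, all substitutable unitary preferences;
\item $\cP^1$, all unit-demand preferences, as in the many-to-one model;
\item $\cU$, all unitary preferences, substitutable or not.
\end{itemize}
The first two are those of \citet{amp2026}. We call the last three the \textbf{unitary domains}. The letter $\cT=\prod_d\cT_d$ stands for one of the four.

A \textbf{mechanism} $\varphi$ assigns an allocation to each profile in $\cT$. It has a property of allocations if its outcome has that property at every profile. The market is \textbf{solvable} on $\cT$ if each profile in $\cT$ has a stable allocation, that is, if a stable mechanism exists. The option set of a report $P_d$ is
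\[
O^\varphi(P_d)=\{\varphi_d(P_d,P_{-d}):P_{-d}\in\cT_{-d}\}.
\]

\begin{definition}
A mechanism $\varphi$ is \textbf{obviously manipulable (OM) in the worst case} if there are $d$ and $P_d,P_d'\in\cT_d$ such that
\[
\min\nolimits_{P_d}O^\varphi(P'_d)\ \Pd\ \min\nolimits_{P_d}O^\varphi(P_d).
\]
It is \textbf{OM in the best case} if the same holds with $\max$ in place of $\min$. It is \textbf{NOM} if it is OM in neither case.
\end{definition}

Two examples illustrate the issues. In both, there is one hospital $h$, contracts $v,w$ name doctor $d_1$, and contract $x$ names doctor $d_2$.

\begin{example}[The selection matters]\label{ex:select}
Let $P_h:\{v,x\},\{v\},\{w\},\es$, which is not substitutable. At the profile $P_1:\{w\},\{v\},\es$ and $P_2:\{x\},\es$, the stable allocations are $\{v,x\}$ and $\{w\}$. The doctors rank them in opposite ways, so both are constrained efficient. If $d_1$ declares only $w$ acceptable, she receives $w$ in every stable allocation, whatever $d_2$ reports. A stable NOM mechanism must therefore select $\{w\}$ at this profile.
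\end{example}

\begin{example}[Competition through a rival]\label{ex:rival}
Let $h$ choose up to two contracts in the order $v,x,w$, and let $P_1:\{v,w\},\{w\},\{v\},\es$. If $d_2$ accepts $x$, the only stable allocation is $\{v,x\}$. By declaring only $w$ acceptable, $d_1$ always obtains $w$. So every stable mechanism on $\cP$ is OM in the worst case. The sufficient conditions of \citet[Theorem~2]{amp2026} do not detect this, because $C_h(\{v,w\})=\{v,w\}$.
\end{example}

\section{Main Results}\label{sec:main}
We begin with benchmarks for the two comparisons. We then treat the unitary domains and the full domain, both with arbitrary hospitals, and close with the case of substitutable hospitals.

\subsection{Security Levels and Best Outcomes}
Fix the domain $\cT$. On $\cP$ we call every set of contracts \textbf{feasible}. On $\cP^u$ and $\cU$ the feasible sets are the unitary ones, and on $\cP^1$ they are those with at most one contract per doctor. Let
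\[
\cI=\{Y\text{ feasible}:C_H(Y)=Y\},\qquad
\cB_d=\{B\in\cI:B_d=\es\},\qquad
E_d=\bigcup_{Y\in\cI}Y_d.
\]
Every individually rational allocation belongs to $\cI$. For $Y\in\cI$, the contracts \textbf{available} to $d$ and those \textbf{excluded} for $d$ are
\[
A_d(Y)=\{x\in X_d:x\in C_H(Y\cup\{x\})\},\qquad N_d(Y)=X_d\setminus A_d(Y).
\]
Note that $Y_d\subseteq A_d(Y)$, and that $C_H(Y\cup\{x\})=Y$ for $x\in N_d(Y)$. The \textbf{security level} and the \textbf{best outcome} of $d$ at $P_d$ are
\[
L_d=\min\nolimits_{P_d}\{C_d(A_d(B)):B\in\cB_d\},\qquad
M_d=\max\nolimits_{P_d}\{Y_d:Y\in\cI\}.
\]
They depend on $P_d$ but not on $P_{-d}$.

\begin{definition}
An allocation $Y$ is \textbf{secure} if $Y_d\Rd L_d$ for every $d$. A mechanism $\varphi$ \textbf{attains best outcomes} if $M_d\in O^\varphi(P_d)$ for all $d$ and $P_d$. It \textbf{respects exclusion} if, for all $d$, $P_d$, and $B\in\cB_d$, some element of $O^\varphi(P_d)$ is a subset of $A_d(B)$.
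\end{definition}

We use two families of preferences repeatedly. For a feasible $T\subseteq X_d$, let $P_d^T$ be a strict additive preference with positive values on $T$ and negative values elsewhere. Its choice from $Q$ is $Q\cap T$, and its top set is $T$. For a feasible allocation $Y$, write $P^Y=(P_d^{Y_d})_{d\in D}$.

For $N\subseteq X_d\setminus T$, let $P_d^{N,T}$ rank the singletons of $N$ first, then the other sets that meet $N$, and then the remaining sets as $P_d^T$ does. It chooses the best contract in $Q\cap N$ if there is one, and $Q\cap T$ otherwise. Both $P_d^T$ and $P_d^{N,T}$ are substitutable and belong to $\cT_d$.

\begin{lemma}\label{lem:basic}
Let $Y$ be stable at $P$.
\begin{enumerate}[(i)]
\item Let $Y\subseteq Q$ and $C_D(Q)=Q$. Suppose that $C_H(Q)=Q$, or that $P_i$ is substitutable for each doctor $i$ with $Y_i\ne Q_i$. Then $Y=C_H(Q)$.
\item If $P_d$ is substitutable, then $Y_d=C_d(A_d(Y))$.
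\item If $P_{-d}=P^B_{-d}$ with $B\in\cB_d$, then $Y=C_H(B\cup Y_d)$. If in addition $Y_d$ is unitary or hospitals' preferences are substitutable, then $Y_d\subseteq A_d(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $Z=C_H(Q)\setminus Y$. Consistency gives $Z\subseteq C_H(Y\cup Z)$. Under the first hypothesis $Y\cup Z=Q$, so $Z\subseteq C_D(Y\cup Z)$. Under the second, this inclusion follows from substitutability. Stability forces $Z=\es$, and then $C_H(Q)=C_H(Y)=Y$.

(ii) By substitutability, any contract in $C_d(A_d(Y))\setminus Y$ would block $Y$. Hence $C_d(A_d(Y))\subseteq Y_d\subseteq A_d(Y)$, and consistency applies.

(iii) Individual rationality gives $Y_{-d}\subseteq B$, so (i) applies to $Q=B\cup Y_d$. Thus each $x\in Y_d$ is chosen by its hospital from $B\cup Y_d$. Under either additional hypothesis it is also chosen from $B\cup\{x\}$.
\end{proof}

\begin{lemma}\label{lem:nom}
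Let $\varphi$ be a stable-dominating mechanism on any of the four domains.
\begin{enumerate}[(i)]
\item $\varphi$ is not OM in the best case if and only if it attains best outcomes.
\item If $\varphi$ is not OM in the worst case, then it respects exclusion.
\item If $\varphi$ is secure and respects exclusion, then it is not OM in the worst case.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y\in\cI$. By Lemma~\ref{lem:basic}(i), no allocation other than $Y$ is stable at $P^Y$. As $Y$ gives every doctor her top set, $\varphi(P^Y)=Y$. The union of all option sets of $d$ is therefore $\{Y_d:Y\in\cI\}$, and the best element of this family is $M_d$.

(ii) Suppose that $B\in\cB_d$ and that every element of $O^\varphi(P'_d)$ meets $N=N_d(B)$. Let the true preference be $P_d=P_d^{N,\es}$. At $(P_d,P^B_{-d})$, individual rationality allows $d$ at most one contract, which must lie in $N$. By Lemma~\ref{lem:basic}(iii), only $B$ can be stable. It gives the other doctors their top sets, so $\varphi$ assigns them exactly $B$. Since $B\cup\{x\}\notin\cI$ for $x\in N$, doctor $d$ receives $\es$. She prefers every set that meets $N$ to $\es$, so $P'_d$ improves her worst outcome.

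(iii) Let $B$ attain the minimum defining $L_d$. Every report has an outcome contained in $A_d(B)$, and this outcome is no better than $L_d$. Every truthful outcome is at least as good as $L_d$.
\end{proof}

\subsection{Unitary Doctors and Arbitrary Hospitals}
If $P_d$ is substitutable and unitary, then
\begin{equation}\label{eq:local}
q,x\in Q\cap X_{dh}\ \text{ and }\ \{q\}\Pd\{x\}\quad\Longrightarrow\quad x\notin C_d(Q).
\end{equation}
Otherwise substitutability and unitarity would give $C_d(\{q,x\})=\{x\}$. Under unit demand, \eqref{eq:local} holds for all $q,x\in Q_d$.

There are two ways to shorten a report.
\begin{itemize}
\item To \textbf{drop} $K\subseteq X_d$, move all sets that meet $K$ to the bottom. The new choice from $Q$ is $C_d(Q\setminus K)$. All four domains are closed under dropping.
\item To \textbf{truncate} at a set $S$ with $S\Rd\es$, move $\es$ immediately below $S$, doing nothing if $S=\es$. The new choice from $Q$ is $C_d(Q)$ if $C_d(Q)\Rd S$, and $\es$ otherwise. The domains $\cP^1$ and $\cU$ are closed under truncation.
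\end{itemize}
In both cases, the sets that the new preference can choose are ranked among themselves as before. Note also that whether $Y$ is stable depends on $P_d$ only through the choices of $d$ from supersets of $Y_d$.

\begin{lemma}\label{lem:short}
Let $\cT$ be a unitary domain and $P_d\in\cT_d$. There is $P_d^*\in\cT_d$, obtained from $P_d$ by dropping or truncation, with the following property. For every $P_{-d}\in\cT_{-d}$, every $Y$ that is stable at $(P_d^*,P_{-d})$ is stable at $(P_d,P_{-d})$ and satisfies $Y_d\Rd L_d$.
\end{lemma}
\begin{proof}
Throughout, $C_d$ and $L_d$ refer to $P_d$.

\emph{The domains $\cP^1$ and $\cU$.} Truncate at $L_d$. There is nothing to prove if $L_d=\es$, so assume otherwise, and let $Y$ be stable at $(P_d^*,P_{-d})$. If $Y_d=\es$, then $Y\in\cB_d$, and $Z=C_d(A_d(Y))$ satisfies $Z\Rd L_d$. Hence $Z$ is nonempty and $d$ chooses it from $Y\cup Z$ under $P_d^*$. Since $Z$ is unitary and $Z\subseteq A_d(Y)$, the hospitals also choose all of $Z$ from $Y\cup Z$. This contradicts stability.

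Thus $Y_d\ne\es$, and individual rationality under $P_d^*$ gives $Y_d\Rd L_d$. The two preferences then make the same choices from supersets of $Y_d$, so $Y$ is stable at $(P_d,P_{-d})$.

\emph{The domain $\cP^u$.} Truncation may destroy substitutability, so we drop contracts hospital by hospital. Define
\[
V_h=\min\nolimits_{P_d}\{C_d(A_d(B)\cap X_h):B\in\cB_d\},\qquad V=\bigcup_{h\in H}V_h.
\]
Each $V_h$ has at most one element. The set $A_d(B)\cap X_h$ depends only on $B_h$, and membership in $\cB_d$ restricts each $B_h$ separately. So a single $B^\circ\in\cB_d$ attains all these minima. Substitutability gives $C_d(A_d(B^\circ))\subseteq V$, and hence
\begin{equation}\label{eq:VL}
C_d(V)\Rd L_d.
\end{equation}
Let $H^+=\{h:V_h\ne\es\}$, and put
\[
U_h=\{x\in X_{dh}:\{x\}\Rd V_h\}\quad(h\in H^+),\qquad K=\bigcup_{h\in H^+}(X_{dh}\setminus U_h).
\]
By the definition of $V_h$,
\begin{equation}\label{eq:meet}
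A_d(B)\cap U_h\ne\es\qquad\text{for all }B\in\cB_d\text{ and }h\in H^+.
\end{equation}
If a set $Q$ meets every $U_h$, then \eqref{eq:local} shows that $d$ chooses no contract of $K\cup(V\setminus Q)$ from $Q\cup V\cup K$. By consistency and \eqref{eq:VL}, every such $Q$ satisfies
\begin{equation}\label{eq:cover}
C_d(Q\setminus K)=C_d(Q)=C_d(Q\cup V\cup K)\Rd L_d.
\end{equation}

Obtain $P_d^*$ by dropping $K$, and let $Y$ be stable at $(P_d^*,P_{-d})$. We check that $Q=A_d(Y)$ meets $U_h$ for each $h\in H^+$. If $Y$ has a contract between $d$ and $h$, that contract lies in $Q\cap U_h$. If it has none, then $Y_h\in\cB_d$, and we apply \eqref{eq:meet} to $Y_h$.

Lemma~\ref{lem:basic}(ii), applied to $P_d^*$, gives $Y_d=C_d(Q\setminus K)$. By \eqref{eq:cover}, $Y_d\Rd L_d$ and $C_d(Y_d\cup\{x\})=Y_d$ for all $x\in K$. By substitutability, $d$ chooses no contract of $K$ from any superset of $Y_d$. Dropping $K$ does not affect these choices, so $Y$ is stable at $(P_d,P_{-d})$.
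\end{proof}

The lemma gives the characterization that \citet{amp2026} left open, and does so for arbitrary hospitals.

\begin{theorem}\label{thm:char}
Consider any market and any unitary domain. A stable mechanism is NOM if and only if it is secure and attains best outcomes. A stable-dominating mechanism is NOM if and only if it is secure, attains best outcomes, and respects exclusion.
\end{theorem}
\begin{proof}
Stable mechanisms respect exclusion by Lemma~\ref{lem:basic}(iii). In view of Lemma~\ref{lem:nom}, it remains to show that a stable-dominating NOM mechanism $\varphi$ is secure.

Fix $P_d$ and take $P_d^*$ from Lemma~\ref{lem:short}. For each $P_{-d}$, there is a stable $Y$ at $(P_d^*,P_{-d})$ such that $\varphi_d(P_d^*,P_{-d})$ is at least as good as $Y_d$ under $P_d^*$. Both sets are individually rational under $P_d^*$, so $P_d$ ranks them in the same way. Thus $\varphi_d(P_d^*,P_{-d})\Rd Y_d\Rd L_d$. As $P_d^*$ does not improve the worst outcome at $P_d$, every truthful outcome is also at least as good as $L_d$.
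\end{proof}

Our main theorem says that these requirements can always be met.

\begin{theorem}\label{thm:exist}
Let $\cT$ be $\cP^u$, $\cP^1$, or $\cU$, and let hospitals' preferences be arbitrary. A stable NOM mechanism on $\cT$ exists if and only if a stable mechanism on $\cT$ exists.

More precisely, in a solvable market every profile has a stable allocation that is secure and constrained efficient, and every mechanism that selects such allocations is NOM.
\end{theorem}
\begin{proof}
Assume that the market is solvable.

\claim{1} Every profile $P$ has a secure and constrained efficient stable allocation.

\pfclaim{1} Let $Y$ be stable at $(P_d^*)_{d\in D}$. Restore the original preferences one doctor at a time. By Lemma~\ref{lem:short}, $Y$ stays stable at each step and gives the doctor concerned at least her security level. So $Y$ is stable and secure at $P$. Among the stable allocations that weakly Pareto-dominate $Y$, take an undominated one. \done

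\claim{2} Given $P_d$, let $Y\in\cI$ satisfy $Y_d=M_d$. Then $Y$ is stable at $(P_d,P^Y_{-d})$.

\pfclaim{2} Every feasible $S\subseteq E_d$ is the assignment of $d$ in some member of $\cI$. Indeed, for each $x\in S$ pick $Y^x\in\cI$ containing $x$, and take $\bigcup_{x\in S}(Y^x)_{x_H}$. The hospitals $x_H$ are distinct, and on $\cP^1$ there is at most one, so this union is in $\cI$. It follows that
\begin{equation}\label{eq:M}
M_d=C_d(E_d).
\end{equation}
Obtain $P'_d$ by truncating at $M_d$ on $\cP^1$ and $\cU$, and by dropping $E_d\setminus M_d$ on $\cP^u$. The choices from supersets of $M_d$ do not change. For truncation this is immediate. For dropping it follows from \eqref{eq:M}, consistency, and substitutability.

By solvability, some $Y'$ is stable at $(P'_d,P^Y_{-d})$. Since $Y'\in\cI$, individual rationality under $P'_d$ gives $Y'_d\subseteq M_d$ in either case. Hence $Y'\subseteq Y$. As $Y$ is individually rational at this profile, Lemma~\ref{lem:basic}(i) gives $Y'=Y$. So $Y$ is stable at $(P'_d,P^Y_{-d})$, and therefore at $(P_d,P^Y_{-d})$. \done

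At the profile in Claim~2, $Y$ Pareto-dominates every other individually rational allocation. A constrained efficient stable mechanism must select it, and so attains best outcomes. Claim~1 and Theorem~\ref{thm:char} complete the proof.
\end{proof}

\begin{remark}\label{rem:ddam}
A stable allocation that is best for every doctor is the only constrained efficient one. So a doctor-optimal stable mechanism on a unitary domain is NOM whenever it exists. For substitutable hospitals and $\cT=\cP^u$, this is Theorem~5 of \citet{amp2026}.
\end{remark}

We next show that the standard algorithm for nonsubstitutable hospitals needs no adjustment. Fix an order of the doctors. The \textbf{cumulative offer process} starts with the empty set of offers $Q^0=\es$. Given $Q^t$, let
\[
X^t=X\setminus\bigl(Q^t\setminus C_H(Q^t)\bigr)
\]
be the set of contracts that are not currently rejected. If $C_D(X^t)\subseteq Q^t$, the process stops with outcome $C_H(Q^t)$. Otherwise the first doctor $i$ with $C_i(X^t)\not\subseteq Q^t$ proposes, and $Q^{t+1}=Q^t\cup C_i(X^t)$. The process is finite because $Q^t$ grows. Call the resulting mechanism $COM$. Since a hospital may take back a rejected offer, the outcome need not be individually rational for doctors.

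\begin{theorem}\label{thm:com}
Let $\cT$ be $\cP^u$ or $\cP^1$, and let hospitals' preferences be arbitrary. If $COM$ is individually rational on $\cT$, then it is stable and NOM on $\cT$.
\end{theorem}
\begin{proof}
Consider a run that stops at step $\tau$ with outcome $Y$. Then $C_D(X^\tau)\subseteq Q^\tau\cap X^\tau=Y\subseteq X^\tau$, so $C_D(X^\tau)=C_D(Y)=Y$. By the doctors' substitutability, a blocking set $Z$ cannot meet $X^\tau$. Thus $Z\subseteq Q^\tau$, and $C_H(Y\cup Z)=Y$, a contradiction. So $Y$ is stable.

\claim{1} In every run, $C_H(Q^t)\in\cI$ for every $t$.

\pfclaim{1} Let all doctors drop their contracts outside $Q^t$. At each step $s<t$, the choices from $X^s$ of the proposer and of the doctors who precede her lie in $Q^t$, so they are unaffected. The new run therefore reaches $Q^t$, where it stops. Its outcome $C_H(Q^t)$ is individually rational by hypothesis. \done

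\claim{2} $COM$ is secure.

\pfclaim{2} Fix $d$. On $\cP^u$, use the notation of Lemma~\ref{lem:short}, take $h\in H^+$, and put $U=U_h$ and $J=X_h$. On $\cP^1$, we may assume $L_d\ne\es$, and we put $U=\{x\in X_d:\{x\}\Rd L_d\}$ and $J=X$. In both cases $U$ meets $A_d(B)$ for every $B\in\cB_d$.

Suppose that $t$ is the first step with $X^t\cap U=\es$. By \eqref{eq:local}, $Q^t$ contains no contract of $d$ in $J\setminus U$. Moreover $U\subseteq Q^t\setminus C_H(Q^t)$. By Claim~1, $B=C_H(Q^t)\cap J$ belongs to $\cB_d$. Consistency gives $U\subseteq N_d(B)$, a contradiction.

Hence $X^\tau$ meets $U$. On $\cP^1$ this gives $C_d(X^\tau)\Rd L_d$ directly. On $\cP^u$ it holds for every $h\in H^+$, and \eqref{eq:cover} applies. \done

\claim{3} $COM$ attains best outcomes.

\pfclaim{3} Take $Z\in\cI$ with $Z_d=M_d$, and consider the run at $(P_d,P^Z_{-d})$. We show by induction that $M_d\subseteq X^t$. Suppose this holds at all earlier steps. By \eqref{eq:M} and substitutability, $d$ has offered nothing in $E_d\setminus M_d$. The other doctors offer only contracts in $Z$. Claim~1 then gives $C_H(Q^t)\subseteq Z$.

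Now suppose $x\in M_d\setminus X^t$, and let $h=x_H$. If $Z_h\subseteq Q^t$, consistency gives $C_h(Q^t)=Z_h\ni x$, which is impossible. So $x$ can be rejected only while some contract of $Z_{-d}$ has yet to be offered. To exclude this, we adopt the usual opening round in which all doctors make their first offers together: the first step of the process is $Q^1=C_D(X)$, and the order of the doctors is used from then on. Then $Z_{-d}\subseteq Q^t$ for all $t\ge1$, while $X^0=X$, and the induction goes through. The opening round does not affect the preceding arguments, since the first offers lie in $Q^t$ for every $t\geq1$. At the end, $C_d(X^\tau)\Rd M_d$, and equality holds by the definition of $M_d$. \done

The result follows from Theorem~\ref{thm:char}.
\end{proof}

\begin{remark}\label{rem:com}
The simultaneous opening round $Q^1=C_D(X)$ is part of the definition of $COM$ in Theorem~\ref{thm:com}. In the many-to-one model it amounts to letting each doctor propose once before anyone proposes again. In that model, with unitary hospital preferences, the outcome is stable and independent of the order of proposals under observable substitutability across doctors \citep{hkw2021}. This condition says that, along the process, a hospital takes back a rejected contract only if it was holding another contract with the same doctor. It is implied by the bilateral substitutability of \citet{hk2010}. By Theorem~\ref{thm:com}, the cumulative offer mechanism is NOM in all these markets.
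\end{remark}

One might hope to dispense with solvability by requiring stability only at the profiles that have a stable allocation. This is impossible.

\begin{example}[Solvability is needed]\label{ex:solv}
Doctor $d_1$ has contracts $v,w$ with $h$ and $a$ with $h'$. Doctor $d_2$ has contracts $z$ with $h$ and $z'$ with $h'$. Let
\begin{align*}
&P_h:\{v\},\{w,z\},\{w\},\es, &&P_{h'}:\{z'\},\{a\},\es,\\
&P_1:\{a\},\{w\},\{v\},\es, &&P_2:\{z\},\{z'\},\es.
\end{align*}
The allocation $\{v,z'\}$ is stable. The individually rational allocations containing $a$ or $w$ are $\{a\}$, $\{w\}$, $\{w,z\}$, and $\{w,z'\}$. They are blocked by $z'$, $a$, $a$, and $z$, respectively. So $d_1$ does worse than $\{w\}$ in every stable allocation.

Suppose $d_1$ declares only $w$ acceptable. For any report of $d_2$, the allocation $\{w\}\cup C_2(\{z,z'\})$ is stable, and every stable allocation contains $w$. Hence, on each of the four domains, any mechanism that selects a stable allocation whenever one exists is OM in the worst case.
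\end{example}

\subsection{Stability and Obvious Manipulation on the Full Domain}
On $\cP$, a doctor may offer several contracts to one hospital, and they may crowd one another out. The following conditions describe when this does no harm. They involve only the hospitals' choices.

\begin{definition}
A market satisfies \textbf{joint exclusion} if, for every $d$ and every $Y$ with $C_H(Y)=Y$, there is $B\subseteq X_{-d}$ such that
\[
C_H(B\cup N_d(Y))=B.
\]
It satisfies \textbf{joint acceptance} if, for every such $d$ and $Y$ and every $S\subseteq X_d$, there is $B\subseteq X_{-d}$ such that
\[
Y\cap S\subseteq C_H(B\cup S).
\]
\end{definition}

Under joint exclusion, the contracts of $d$ that are excluded one at a time at some allocation can be excluded together by her rivals alone. Under joint acceptance, contracts of $d$ that can be accepted together can still be accepted when she changes her other offers.

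\begin{theorem}\label{thm:full}
Let hospitals' preferences be arbitrary, and let the market be solvable on $\cP$.
\begin{enumerate}[(a)]
\item If joint exclusion holds, no stable mechanism is OM in the worst case. If it fails, every stable mechanism is.
\item If joint acceptance holds, no constrained efficient stable mechanism is OM in the best case. If it fails, every stable mechanism is.
\end{enumerate}
In particular, a stable NOM mechanism on $\cP$ exists if and only if both conditions hold.
\end{theorem}
\begin{proof}
For disjoint $N,T\subseteq X_d$, let $\widetilde P_d^{N,T}$ compare sets $S$ first by $S\cap N$, according to $P_d^{N,\es}$, and then by $S\setminus N$, according to $P_d^T$. Its choice from $Q$ is $Q\cap T$ together with the best contract in $Q\cap N$, if any. It is substitutable, and it ranks the sets that meet $N$ above those that do not.

\medskip\noindent\emph{Part (a).} Suppose that joint exclusion fails at $d$ and $Y$, and let $N=N_d(Y)$, which is then nonempty. Take $P_d=\widetilde P_d^{N,Y_d}$. A stable allocation at $(P_d,P^Y_{-d})$ is contained in $Y\cup\{x\}$ for some $x\in N$. By Lemma~\ref{lem:basic}(i) it equals $C_H(Y\cup\{x\})=Y$. So some truthful outcome does not meet $N$.

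Now let $d$ report $P_d^N$. If a stable allocation $B$ gave her nothing, Lemma~\ref{lem:basic}(i) would yield $B=C_H(B\cup N)$, contrary to our assumption. So every outcome of this report meets $N$, and her worst outcome improves.

For the converse, we first extract a consequence of solvability.

\claim{1} Let $Q\subseteq X$ and let $x,z\in X_d\setminus Q$ be distinct. If $z\notin C_H(Q\cup\{z\})$ and $z\in C_H(Q\cup\{x,z\})$, then $x\notin C_H(Q\cup\{x\})$.

\pfclaim{1} Let $d$ report $\widetilde P_d^{\{x,z\},Q_d}$ with $z$ ranked above $x$, let the others report $P^Q_{-d}$, and let $Y$ be stable. Doctors choose every contract in $Q\cup\{z\}$ whenever it is offered. If $x\in Y$, then $z\notin Y$, and $C_H(Q\cup\{x,z\})\setminus Y$ blocks $Y$. Hence $Y\subseteq Q\cup\{z\}$, and Lemma~\ref{lem:basic}(i) gives $Y=C_H(Q\cup\{z\})\subseteq Q$. A second application gives $Y=C_H(Q\cup\{x\})$, and $x\notin Y$. \done

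Assume joint exclusion. Let $N$ be maximal under inclusion in $\{N_d(Y):Y\in\cI\}$, and take $B\subseteq X_{-d}$ with $C_H(B\cup N)=B$. Then $B\in\cB_d$.

\claim{2} For every $S\subseteq X_d$, the set $C_H(B\cup S)$ is disjoint from $N$.

\pfclaim{2} By consistency, it suffices to prove that $C_H(B\cup N\cup S)$ is disjoint from $N$ for all $S\subseteq X_d\setminus N$. We use induction on $|S|$, the case $S=\es$ being given. Suppose that $Y=C_H(B\cup N\cup S)$ is disjoint from $N$, but that $z\in N$ is chosen once $x\in X_d\setminus(N\cup S)$ is added. Put $Q=(B\cup N\cup S)\setminus\{z\}$. Claim~1 gives $x\notin C_H(Q\cup\{x\})$, so $C_H(Q\cup\{x\})=C_H(Q)=Y$. By consistency, $N\cup\{x\}\subseteq N_d(Y)$. This contradicts the maximality of $N$. \done

Let $\varphi$ be stable, and let $Y$ be an outcome of $\varphi$ in which $d$ reports $P_d$ and receives her worst truthful assignment. Choose the maximal set $N$ above so that it contains $N_d(Y)$. For any report $P'_d$, the allocation $Y'=\varphi(P'_d,P^B_{-d})$ satisfies $Y'=C_H(B\cup Y'_d)$ by Lemma~\ref{lem:basic}(iii). Claim~2 gives $Y'_d\subseteq A_d(Y)$. By Lemma~\ref{lem:basic}(ii), $Y_d=C_d(A_d(Y))\Rd Y'_d$. So $P'_d$ does not improve the worst outcome.

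\medskip\noindent\emph{Part (b).} Suppose that joint acceptance fails at $d,Y,S$, and put $T=Y\cap S$. Let $P_d$ be a strict additive preference with positive values on $S$ and negative values elsewhere. Take the values on $T$ so large that the sets containing $T$ rank above all others. Since $T\subseteq Y_d$, we have $T\subseteq M_d$. If $d$ reports $P_d$, then any stable $Y'$ equals $C_H(Y'_{-d}\cup S)$ by Lemma~\ref{lem:basic}(i), and so does not contain $T$. No stable mechanism attains best outcomes, and Lemma~\ref{lem:nom}(i) applies.

Conversely, assume joint acceptance. Taking $S\subseteq Y_d$ in the definition shows that the family $\{Y_d:Y\in\cI\}$ is closed under subsets. Fix $P_d$. Closure under subsets gives $C_d(M_d)=M_d$. Let
\[
G=\{x\in X_d\setminus M_d:x\in C_d(M_d\cup\{x\})\}.
\]
By joint acceptance there is $B\subseteq X_{-d}$ such that $Y=C_H(B\cup M_d\cup G)$ contains $M_d$. If $Y$ contained some $x\in G$, then $C_d(M_d\cup\{x\})$ would be a member of the family better than $M_d$. Hence $Y_d=M_d$.

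At $(P_d,P^Y_{-d})$, the allocation $Y$ is individually rational. A blocking set $Z$ can involve only doctor $d$, and $Z\subseteq G$ by her substitutability. But then $C_H(Y\cup Z)=Y$. So $Y$ is stable. It Pareto-dominates every other individually rational allocation, so a constrained efficient stable mechanism selects it. Lemma~\ref{lem:nom}(i) completes the proof.
\end{proof}

When hospitals' preferences are substitutable, $E_d=\{x\in X_d:C_H(\{x\})=\{x\}\}$, and the two conditions can be tested with $O(|X|)$ evaluations of $C_H$.

\begin{corollary}\label{cor:dich}
Let hospitals' preferences be substitutable. If, for every $d$,
\begin{equation}\label{eq:test}
C_H(E_d)=E_d\qquad\text{and}\qquad \{x\in X_d:x\in C_H(X_{-d}\cup\{x\})\}\subseteq C_H(X),
\end{equation}
then every stable mechanism on $\cP$ is NOM. Otherwise none is.
\end{corollary}
\begin{proof}
Joint acceptance with $Y=\{x\}\subseteq E_d$ and $S=E_d$, together with substitutability, gives $C_H(E_d)=E_d$. Conversely, suppose that $C_H(E_d)=E_d$. When the other doctors accept nothing, a stable $Y$ is contained in $E_d$ and has $A_d(Y)=E_d$. Thus $Y_d=C_d(E_d)=M_d$, and every stable mechanism attains best outcomes.

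It remains to show that the inclusion in \eqref{eq:test} is equivalent to joint exclusion. We have $N_d(C_H(X))=X_d\setminus C_H(X)$. Under joint exclusion, some $B\subseteq X_{-d}$ therefore satisfies $C_H(B\cup\{x\})=B$ for all $x\in X_d\setminus C_H(X)$, and substitutability gives the inclusion. Conversely, suppose that the inclusion holds, and let $Y\in\cI$. By substitutability no $x\in N_d(Y)$ is chosen from $X$, so no such $x$ is chosen from $X_{-d}\cup\{x\}$. Hence $B=C_H(X_{-d}\cup N_d(Y))$ lies in $X_{-d}$, and $C_H(B\cup N_d(Y))=B$.
\end{proof}

\subsection{Stable Domination with Substitutable Hospitals}
In this subsection hospitals' preferences are substitutable and $\cT$ is $\cP$ or $\cP^u$. We ask when NOM holds for a whole class of mechanisms. The following conditions are required for every doctor $d$, with feasibility understood relative to $\cT$.
\begin{enumerate}
\item[(C1)] If $Y\in\cI$ and $Y\subseteq X_d$, then $E_d\subseteq A_d(Y)$.
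\item[(C2)] For every $Y\in\cI$ there is $B\in\cB_d$ with $N_d(Y)\subseteq N_d(B)$.
\item[(C3)] For every $B\in\cB_d$ and every feasible $T\subseteq X_d$ there is $B'\in\cB_d$ with $N_d(B)\subseteq N_d(B')$ and $B'\subseteq C_H(B'\cup T)$.
\end{enumerate}
On $\cP^u$, (C1) says that there are no competing contracts in the sense of \citet{amp2026}: no two contracts of one doctor are acceptable to a hospital separately but not together. Condition (C2) says that whatever an allocation excludes can be excluded by rivals alone. Condition (C3) says that these rivals can be chosen so that a given offer of $d$ does not displace them.

\begin{theorem}\label{thm:all}
Let hospitals' preferences be substitutable, and let $\cT$ be $\cP$ or $\cP^u$.
\begin{enumerate}[(a)]
\item Every stable mechanism is NOM if and only if $HDAM$ is NOM, and this holds if and only if (C1) and (C2) hold.
\item Every stable-dominating mechanism is NOM if and only if (C1), (C2), and (C3) hold.
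\item On $\cP^u$, every individually rational mechanism that weakly Pareto-dominates $DDAM$ is NOM if and only if (C3) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Substitutability and path independence give
\begin{equation}\label{eq:mono}
Y\in\cI,\ Y\subseteq Q\quad\Longrightarrow\quad N_d(Y)\subseteq N_d(C_H(Q)).
\end{equation}

\claim{1} If (C1) or (C2) fails, then $HDAM$ is not NOM.

\pfclaim{1} Suppose that (C1) fails at $Y$, and take $w\in E_d\cap N_d(Y)$. Let $P_d=P_d^{\{w\},Y}$, so that $M_d=\{w\}$. Given any $P_{-d}$, let $Y'$ be stable at $(P_d^Y,P_{-d})$. Lemma~\ref{lem:basic}(i) gives $Y'=C_H(Y'_{-d}\cup Y)$, so $w\in N_d(Y')$ by \eqref{eq:mono}. No set containing $w$ can block $Y'$, and $P_d$ and $P_d^Y$ make the same choices from sets without $w$. Hence $Y'$ is stable at $(P_d,P_{-d})$. As $HDAM$ gives $d$ her worst stable assignment, it does not give her $\{w\}$. So $HDAM$ does not attain best outcomes.

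Suppose that (C2) fails at $Y$, and let $N=N_d(Y)$ and $P_d=P_d^{N,Y_d}$. At $(P_d,P^Y_{-d})$ the allocation $Y$ is stable, because a blocking set would have to be a singleton of $N$. So $HDAM$ gives $d$ a set disjoint from $N$ at this profile. Now let $d$ report $P_d^{N,\es}$. A stable $B$ with $B_d=\es$ would satisfy $N\subseteq N_d(B)$ by Lemma~\ref{lem:basic}(ii), which is impossible. So this report always yields a contract in $N$, and it improves the worst outcome. \done

\claim{2} If (C3) fails, some efficient mechanism that weakly Pareto-dominates $DDAM$ is OM in the worst case.

\pfclaim{2} Let (C3) fail at $B$ and $T$, and put $N=N_d(B)$ and $P_d=P_d^{N,T\setminus N}$. Fix $P_{-d}$ and let $Y=DDAM(P_d,P_{-d})$. We show that some individually rational allocation weakly Pareto-dominates $Y$ and gives $d$ a singleton of $N$.

Suppose that $Y$ itself does not. Then $Y_d\subseteq T\setminus N$, and $N\subseteq N_d(Y)$ by Lemma~\ref{lem:basic}(ii). With $B'=Y_{-d}$, Lemma~\ref{lem:basic}(i) gives $Y=C_H(B'\cup(T\setminus N))$. Therefore
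\[
C_H(B'\cup T\cup N)=C_H(Y\cup N)=Y.
\]
By substitutability, $B'\subseteq C_H(B'\cup S)$ for all $S\subseteq T\cup N$. In particular, $B'\in\cB_d$ and $B'\subseteq C_H(B'\cup T)$. As (C3) fails, there is $x\in N\cap A_d(B')$. Then $B'\cup\{x\}$ is the required allocation.

Further Pareto improvements leave $d$ with a singleton of $N$. So there is an efficient mechanism that weakly Pareto-dominates $DDAM$ and gives $d$ a contract in $N$ whenever she reports $P_d$. It does not respect exclusion, and Lemma~\ref{lem:nom}(ii) applies. \done

These claims prove necessity in (a), (b), and (c). We turn to sufficiency.

(a) Assume (C1) and (C2). If the doctors other than $d$ accept nothing, then (C1) and Lemma~\ref{lem:basic}(ii) show that every stable $Y$ satisfies $Y_d\Rd C_d(E_d)\Rd M_d$. At any profile, (C2) and Lemma~\ref{lem:basic}(ii) show that every stable $Y$ satisfies $Y_d\Rd C_d(A_d(B))\Rd L_d$ for some $B\in\cB_d$. So every stable-dominating mechanism attains best outcomes and is secure. Stable mechanisms also respect exclusion by Lemma~\ref{lem:basic}(iii), and are NOM by Lemma~\ref{lem:nom}.

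(b) It remains to show that a stable-dominating $\varphi$ respects exclusion. Fix $P_d$ and $B\in\cB_d$. We may assume that $N=N_d(B)$ is maximal in $\{N_d(B''):B''\in\cB_d\}$. Put $T=C_d(X_d\setminus N)$ and take $B'$ from (C3). By maximality, $N_d(B')=N$.

Let $Y$ be stable at $\widehat P=(P_d,P^{B'}_{-d})$. Lemma~\ref{lem:basic}(iii) gives $Y=C_H(B'\cup Y_d)$, so $N\subseteq N_d(Y)$ by \eqref{eq:mono}. By (C2) and maximality, $N_d(Y)=N$. Hence $Y_d=T$, and $Y=C_H(B'\cup T)$ contains $B'$. So every stable allocation gives the other doctors their top sets, and $\varphi(\widehat P)_{-d}=B'$. Individual rationality and substitutability now give $\varphi_d(\widehat P)\subseteq A_d(B')=A_d(B)$.

(c) By Remark~\ref{rem:ddam} and Theorem~\ref{thm:char}, $DDAM$ is secure and attains best outcomes. An individually rational $\varphi$ that weakly Pareto-dominates it inherits both properties. Define $N$, $T$, $B'$, and $\widehat P$ as in (b). Since $T$ is unitary and $T\subseteq A_d(B')$, we have $C_H(B'\cup T)=B'\cup T$. A set blocking $B'\cup T$ at $\widehat P$ would lie in $N$, by the definition of $T$ and the substitutability of $P_d$. Hospitals reject all contracts in $N$ when $B'$ is present. So $B'\cup T$ is stable, and $DDAM$ and $\varphi$ both assign $B'$ to the other doctors. As in (b), $\varphi$ respects exclusion.
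\end{proof}

\begin{remark}
Suppose that each doctor--hospital pair has at most one contract. Then (C1) is immediate. For (C2), let $B$ be the union of the sets $Y_h$ that contain no contract of $d$. For (C3), let $B'$ be the union of the sets $B_h$ for which $N_d(B)\cap X_h\ne\es$. So part (b) contains Theorem~6 of \citet{amp2026}.
\end{remark}

When \eqref{eq:test} fails, one might try to restore NOM on the full domain by moving to a stable-dominating mechanism, perhaps one that is neither stable nor efficient. This cannot always be done.

\begin{example}[No stable-dominating mechanism is NOM]\label{ex:none}
Doctor $d_1$ has contracts $v,w$ with $h$ and $u$ with $h'$. Doctor $d_2$ has a contract $x$ with $h'$. Let
\begin{align*}
&P_h:\{v\},\{w\},\es, &&P_{h'}:\{u\},\{x\},\es,\\
&P_1:\{v,w\},\{u,w\},\{w\},\{v\},\{u\},\es, &&P_2:\{x\},\es.
\end{align*}
All four preferences are substitutable. Both $d_1$ and $h$ choose $v$ whenever it is offered, so every stable allocation contains $v$. This rules out $w$ and $u$, and the only stable allocation is $\{v,x\}$. A stable-dominating allocation must keep $x$, so it omits $u$ and gives $d_1$ nothing better than $\{w\}$.

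If $d_1$ reports $P_1^{\{u,w\}}$, every stable allocation gives her $\{u,w\}$, whatever $d_2$ reports. So does every stable-dominating allocation. Hence every stable-dominating mechanism on $\cP$ is OM in the worst case.
\end{example}

\section{Final Remarks}\label{sec:final}
Table~\ref{tab:results} collects the conditions obtained on the two domains of \citet{amp2026}. Each is necessary and sufficient.

\begin{table}[ht]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{.28\linewidth}>{\raggedright\arraybackslash}p{.19\linewidth}>{\raggedright\arraybackslash}p{.24\linewidth}>{\raggedright\arraybackslash}p{.15\linewidth}}
\toprule
NOM holds for & Hospitals & Full domain $\cP$ & Domain $\cP^u$\\
\midrule
some stable mechanism & arbitrary, market solvable & joint exclusion and joint acceptance & always\\
every stable mechanism & substitutable & (C1), (C2); equivalently \eqref{eq:test} & (C1), (C2)\\
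every stable-dominating mechanism & substitutable & (C1)--(C3) & (C1)--(C3)\\
\bottomrule
\end{tabular}
\caption{Exact conditions for non-obvious manipulability.}\label{tab:results}
\end{table}

With unitary doctors, restrictions on hospitals matter for the existence of a stable NOM mechanism only because they guarantee stable allocations. Without unitarity, NOM imposes two further conditions on the market, one for each comparison.

Some questions remain. We have not characterized the markets in which at least one efficient stable-dominating mechanism is NOM, nor those in which at least one stable-dominating mechanism on the full domain is NOM. Our results also do not cover doctors whose preferences are neither unitary nor substitutable.

Finally, NOM does not pass to subdomains, because knowledge about rivals shrinks option sets. The last example shows that Theorem~\ref{thm:exist} cannot be extended to all domains of unitary preferences. It fails when one doctor's reports range over $\cP^u$ and another's over $\cP^1$.

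\begin{example}
For $k=1,2$, hospital $h_k$ has the preference $\{v_k\},\{x_k\},\{w_k\},\es$, where $v_k,w_k$ name $d_1$ and $x_k$ names $d_2$. The domain is $\cP^u_1\times\cP^1_2$. Let $d_1$ rank unitary sets additively, with generic values near $3$ for each $w_k$ and near $1$ for each $v_k$, and rank all other sets below $\es$.

Suppose that $d_2$ reports $\{x_1\},\{x_2\},\es$. A stable allocation cannot contain $w_1$, since $x_1$ would block it. So it contains $v_1$ and omits $x_1$. By the same argument at $h_2$, it is $\{v_1,v_2\}$. If instead $d_1$ reports $P_1^{\{w_1,w_2\}}$, she always receives some $w_k$, since $d_2$ occupies at most one hospital. She prefers each $\{w_k\}$ to $\{v_1,v_2\}$, so every stable mechanism on this domain is OM in the worst case.
\end{example}

\begin{thebibliography}{99}

\bibitem[Arribillaga et~al.(2026)]{amp2026}
Arribillaga, R.~P., B.~Millan, and E.~Pepa Risma (2026): ``Contractual structure and obvious manipulation in many-to-many matching,'' arXiv:2611.17029.

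\bibitem[Arribillaga and Pepa Risma(2025a)]{apr2025}
Arribillaga, R.~P. and E.~Pepa Risma (2025a): ``Obvious manipulations in matching with and without contracts,'' \emph{Games and Economic Behavior}, 151, 70--81.

\bibitem[Arribillaga and Pepa Risma(2025b)]{apr2025note}
Arribillaga, R.~P. and E.~Pepa Risma (2025b): ``A note on obvious manipulations of quantile stable mechanisms,'' arXiv:2503.11821.

\bibitem[Bando et~al.(2021)]{bhz2021}
Bando, K., T.~Hirai, and J.~Zhang (2021): ``Substitutes and stability for many-to-many matching with contracts,'' \emph{Games and Economic Behavior}, 129, 503--512.

\bibitem[Hatfield and Kojima(2010)]{hk2010}
Hatfield, J.~W. and F.~Kojima (2010): ``Substitutes and stability for matching with contracts,'' \emph{Journal of Economic Theory}, 145, 1704--1723.

\bibitem[Hatfield and Kominers(2017)]{hk2017}
Hatfield, J.~W. and S.~D. Kominers (2017): ``Contract design and stability in many-to-many matching,'' \emph{Games and Economic Behavior}, 101, 78--97.

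\bibitem[Hatfield et~al.(2021)]{hkw2021}
Hatfield, J.~W., S.~D. Kominers, and A.~Westkamp (2021): ``Stability, strategy-proofness, and cumulative offer mechanisms,'' \emph{Review of Economic Studies}, 88, 1457--1502.

\bibitem[Hatfield and Milgrom(2005)]{hm2005}
Hatfield, J.~W. and P.~R. Milgrom (2005): ``Matching with contracts,'' \emph{American Economic Review}, 95, 913--935.

\bibitem[Hirata and Kasuya(2017)]{hirata2017}
Hirata, D. and Y.~Kasuya (2017): ``On stable and strategy-proof rules in matching markets with contracts,'' \emph{Journal of Economic Theory}, 168, 27--43.

\bibitem[Hirata and Kasuya(2026)]{hirata2026}
Hirata, D. and Y.~Kasuya (2026): ``Strong observable substitutability and the cumulative offer mechanism,'' arXiv:2608.27784.

\bibitem[Jaramillo et~al.(2014)]{jkk2014}
Jaramillo, P., \c{C}.~Kay{\i}, and F.~Klijn (2014): ``On the exhaustiveness of truncation and dropping strategies in many-to-many matching markets,'' \emph{Social Choice and Welfare}, 42, 793--811.

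\bibitem[Kominers(2012)]{kominers2012}
Kominers, S.~D. (2012): ``On the correspondence of contracts to salaries in (many-to-many) matching,'' \emph{Games and Economic Behavior}, 75, 984--989.

\bibitem[Troyan and Morrill(2020)]{troyan2020obvious}
Troyan, P. and T.~Morrill (2020): ``Obvious manipulations,'' \emph{Journal of Economic Theory}, 185, 104970.

\end{thebibliography}
\end{document}
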